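# A short proof that the Ising worm process is rapidly mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Collevecchio, Garoni, Hyndman and Tokarev that the worm process for the zero-field ferromagnetic Ising model mixes rapidly on every finite connected graph, at every temperature. Once the symmetric difference of two independent samples is fixed, their joint weight is translation invariant, and one application of Cauchy–Schwarz bounds the variance. This improves the relaxation time bound from $4\Delta mn^4$ to $4\Delta mn^2$. A separate refinement gives $20\Delta n^2$, which has the optimal order at bounded degree.

## 1 Introduction

Let $G=(V,E)$ be a graph with $n$ vertices, $m$ edges and maximum degree $\Delta$. The zero-field ferromagnetic Ising model on $G$ at inverse temperature $\beta>0$ is the probability measure
$$
\mathbb P_\beta(\sigma)\propto\exp\Big(\beta\sum_{ij\in E}\sigma_i\sigma_j\Big),\qquad \sigma\in\{-1,+1\}^V .
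$$
Its susceptibility and correlations are usually estimated by running a reversible Markov chain. The cost of doing so is governed by the relaxation time $t_{\rm rel}=1/(1-\lambda_\star)$, where $\lambda_\star$ is the largest modulus of a non-trivial eigenvalue of the chain.

Jerrum and Sinclair [10] obtained a polynomial bound at all temperatures for a chain on the subgraphs of the high-temperature expansion, in positive field. The worm process of Prokof'ev and Svistunov [13] works in zero field, on subgraphs with at most two vertices of odd degree. Its rapid mixing is the main result of [1].

**Theorem 1.1** (Collevecchio, Garoni, Hyndman and Tokarev [1]). *On every finite connected graph and at every $\beta>0$, the worm process satisfies $t_{\rm rel}\le 4\Delta mn^4$.*

The proof in [1] uses canonical paths. It first decomposes the symmetric difference of two states into a path and an ordered list of rooted, oriented cycles. It then encodes the pairs of states routed through a given transition, and shows how to reconstruct each pair from its code. Finally, a theorem of Schweinsberg [14] converts the resulting congestion bound into a spectral gap. Goldberg and Jerrum [6] and Tobias, Breuckmann and Placke [15] adapt this scheme to weighted worm processes. Guo and Jerrum [8] use the same unwinding of cycles to study the random-cluster model.

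The proof given here needs no decomposition, encoding or congestion theorem. We write the variance as a sum over the symmetric difference $D$ of two samples. For fixed $D$, the joint weight is unchanged by flipping edges of $D$. It then suffices to delete the edges of $D$ one at a time, never having more than two odd vertices, and to change variables in the resulting telescoping sum.

The ingredients have a history. Exchanging edges between two samples without changing their joint weight underlies the Jerrum–Sinclair encoding [9, 10], the switching lemma [7] and McQuillan's windability [12]. Telescoping followed by translation is the standard comparison argument for random walks on groups [2]. Taking one of the two samples to be even follows [1], and the elementary estimates of Section 2 are versions of estimates in [1], proved again here. Closest in spirit is the recent work of Feng, Guo and Zhang [5], who flip the cycles in the symmetric difference of two even subgraphs and also avoid congestion bounds. Their inequality concerns the covariance of an increasing function with the edge count in the random-cluster model, rather than the spectral gap of the worm process.

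### 1.1 Outline

Sections 1.2 and 1.3 fix notation and state the results. Section 2 defines the process and records three estimates. Section 3 proves Theorem 1.2, which contains the full theorem of [1]. Section 4 proves the sharper Theorem 1.3, and is not needed for anything that precedes it.

### 1.2 Preliminaries

Throughout, $G$ is finite, simple and connected, $m\ge1$, and $x=\tanh\beta\in(0,1)$. The degree of $v$ in $G$ is $d(v)$, and the empty edge set is $\mathbf 0$. For $A\subseteq E$, let $\partial A$ be the set of *odd vertices* of $A$, that is, those of odd degree in $(V,A)$. Adding degrees modulo 2 gives
$$
\partial(A\triangle B)=\partial A\,\triangle\,\partial B .
$$
For $W\subseteq V$ put $\mathcal C_W=\{A\subseteq E:\partial A=W\}$. We abbreviate $\mathcal C_0=\mathcal C_\emptyset$ and $\mathcal C_{uv}=\mathcal C_{\{u\}\triangle\{v\}}$, so that $\mathcal C_{uu}=\mathcal C_0$. Finally, $\mathcal C_2=\bigcup_{u\ne v}\mathcal C_{uv}$.

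### 1.3 Statement of Main Results

For a chain with transition matrix $P$ and stationary distribution $\pi$, let $t_{\rm mix}(A,\delta)$ be the first $t$ at which the total variation distance $\|P^t(A,\cdot)-\pi\|$ is at most $\delta$. Let $t_{\rm mix}(\delta)=\max_A t_{\rm mix}(A,\delta)$.

**Theorem 1.2.** *On every finite connected graph and at every $\beta>0$, the worm process (2.1) satisfies*
$$
t_{\rm rel}\le 4\Delta mn^2,
$$
*and, for all $\delta\in(0,1)$,*
$$
t_{\rm mix}(\mathbf 0,\delta)\le 4\Big[\log 2+\frac{\log\delta^{-1}}{m}\Big]\Delta m^2n^2,\qquad
t_{\rm mix}(\delta)\le 4\Big[\log\frac2x+\frac{\log\delta^{-1}}{m}\Big]\Delta m^2n^2 .
$$

The full statement of [1, Theorem 1.3] consists of these three inequalities with $n^4$ in place of $n^2$, and with $\log(2\delta^{-1})$ in place of $\log\delta^{-1}$ in the last. It therefore follows from Theorem 1.2.

**Theorem 1.3.** *Under the same hypotheses, $t_{\rm rel}\le20\Delta n^2$. On the path with $n$ vertices, $\liminf_{\beta\to\infty}t_{\rm rel}\ge 2n^2/9$.*

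## 2 The PS measure and the worm process

### 2.1 High temperature expansion

Put $\lambda(A)=x^{|A|}$ and $Z_0=\sum_{F\in\mathcal C_0}\lambda(F)$. The following lemma expresses the fact that spin correlations are at most 1.

**Lemma 2.1.** *For all $A\subseteq E$ and $W\subseteq V$, we have $\sum_{D\in\mathcal C_W}\lambda(A\triangle D)\le Z_0$.*

*Proof.* As $D$ ranges over $\mathcal C_W$, the set $A\triangle D$ ranges over $\mathcal C_U$, where $U=W\triangle\partial A$. Expanding the product over edges shows that
$$
\sum_{B\in\mathcal C_U}\lambda(B)=2^{-n}\sum_{\sigma\in\{-1,+1\}^V}\ \prod_{i\in U}\sigma_i\prod_{ij\in E}(1+x\sigma_i\sigma_j).
$$
Every factor $1+x\sigma_i\sigma_j$ is positive, so the right side is largest when $U=\emptyset$. ∎

### 2.2 Prokof'ev–Svistunov measure

The state space is $\mathcal W=\mathcal C_0\cup\mathcal C_2$. Let $\psi(A)$ be the number of ordered pairs $(u,v)\in V^2$ with $A\in\mathcal C_{uv}$, so that $\psi=n$ on $\mathcal C_0$ and $\psi=2$ on $\mathcal C_2$. The Prokof'ev–Svistunov (PS) measure is
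$$
\pi(A)=\frac{\psi(A)\lambda(A)}{Z},\qquad Z=\sum_{A\in\mathcal W}\psi(A)\lambda(A).
$$

**Lemma 2.2.** *We have $\pi(\mathbf 0)\ge2^{-m}$, and $\pi(A)\ge(x/2)^{2m}$ for all $A\in\mathcal W$.*

*Proof.* There are at most $2^m$ states, and $\mathbf 0$ is the most likely one. Since $n\le m+1\le 2^m$, we also have $\pi(A)\ge(2/n)x^m\pi(\mathbf 0)\ge(x/4)^m\ge(x/2)^{2m}$. ∎

### 2.3 Worm process

With probability $1/2$ the process stays at its current state $A$. Otherwise it picks a uniform vertex, from $V$ if $A\in\mathcal C_0$ and from $\partial A$ if $A\in\mathcal C_2$. It proposes to flip a uniform edge at that vertex, and accepts by the Metropolis rule for $\pi$. Explicitly, if $e=uv$ and both $A$ and $A'=A\triangle e$ lie in $\mathcal W$, then
$$
P(A,A')=\begin{cases}
\dfrac{x^{\mathbf 1(e\notin A)}}{2n}\Big(\dfrac1{d(u)}+\dfrac1{d(v)}\Big), & A\in\mathcal C_0,\\[2ex]
\dfrac{x^{\mathbf 1(e\notin A)}}{4}\Big(\dfrac1{d(u)}+\dfrac1{d(v)}\Big), & A'\in\mathcal C_0,\\[2ex]
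\dfrac1{4d(u)}\min\Big(\dfrac{d(u)}{d(v)}\,x^{|A'|-|A|},\,1\Big), & A,A'\in\mathcal C_2,\ u\in\partial A .
\end{cases}\tag{2.1}
$$
These cases are exhaustive, because exactly one end of $e$ lies in $\partial A$ when $A,A'\in\mathcal C_2$. The remaining off-diagonal entries vanish. This is the transition matrix studied in [1].

For $f:\mathcal W\to\mathbb R$, set $\nabla_ef(A)=f(A)-f(A\triangle e)$ if $A$ and $A\triangle e$ both lie in $\mathcal W$, and $\nabla_ef(A)=0$ otherwise. Define
$$
\mathcal E(f)=\frac12\sum_{A,A'\in\mathcal W}\pi(A)P(A,A')\,[f(A)-f(A')]^2,\qquad
Q(f)=\sum_{e\in E}\sum_{A\subseteq E}\lambda(A\cup e)\,[\nabla_ef(A)]^2 .
$$

**Lemma 2.3.** *The matrix $P$ is reversible with respect to $\pi$, and $Q(f)\le4\Delta Z\,\mathcal E(f)$ for all $f$.*

*Proof.* In the first two cases of (2.1), and in the third, $Z\pi(A)P(A,A')$ equals respectively
$$
\frac{\lambda(A\cup e)}2\Big(\frac1{d(u)}+\frac1{d(v)}\Big)\qquad\text{and}\qquad\frac12\min\Big(\frac{\lambda(A)}{d(u)},\frac{\lambda(A')}{d(v)}\Big).
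$$
Both expressions are unchanged on exchanging $(A,u)$ with $(A',v)$, and both are at least $\lambda(A\cup e)/(2\Delta)$. ∎

## 3 Proof of Rapid Mixing

We quote only the following textbook facts; see [11, Chapters 12 and 13] and [3, Proposition 3].

**Theorem 3.1.** *Let $P$ be a finite irreducible transition matrix, reversible with respect to $\pi$, whose diagonal entries are at least $1/2$. Then $t_{\rm rel}$ is the least $T$ such that $\operatorname{var}_\pi(f)\le T\,\mathcal E(f)$ for all $f$. Moreover, for every state $A$ and every $t\in\mathbb N$,*
$$
\|P^t(A,\cdot)-\pi\|\le\tfrac12\,\pi(A)^{-1/2}\,e^{-t/t_{\rm rel}} .
$$

The main estimate is the following.

**Lemma 3.2.** *Every $f:\mathcal W\to\mathbb R$ satisfies $Z\operatorname{var}_\pi(f)\le mn^2\,Q(f)$.*

We first deduce the theorem from it.

*Proof of Theorem 1.2.* Lemmas 2.3 and 3.2 give $\operatorname{var}_\pi(f)\le T\,\mathcal E(f)$ with $T=4\Delta mn^2\ge16$. Applied to the indicator of a communicating class, this shows that $P$ is irreducible. Hence $t_{\rm rel}\le T$.

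By Lemma 2.2, $\pi(A)^{-1/2}\le K$, where $K=2^m$ for $A=\mathbf 0$ and $K=(2/x)^m$ for general $A$. At time $t=\lfloor T\log(K/\delta)\rfloor$, Theorem 3.1 bounds the distance from $\pi$ by $\frac12e^{1/T}\delta\le\delta$. This gives both mixing time bounds. ∎

*Proof of Lemma 3.2.* For $A,D\subseteq E$, let $\lambda_D(A)=\lambda(A)\lambda(A\triangle D)$ be the joint weight of two subgraphs that differ by $D$. Since $\lambda_D(A)=x^{|D|+2|A\setminus D|}$, we have
$$
\lambda_D(A\triangle B)=\lambda_D(A)\qquad\text{for all }B\subseteq D.\tag{3.1}
$$

Every nonempty member of $\mathcal W$ has an edge whose deletion leaves it in $\mathcal W$: take an edge at an odd vertex, or any edge if there is no odd vertex. So each $D\in\mathcal W$ admits a sequence $\mathbf 0=D_0\subset D_1\subset\dots\subset D_k=D$ in $\mathcal W$, with $D_i\setminus D_{i-1}=\{e_i\}$ and $k\le m$. If $F\in\mathcal C_0$, then $F\triangle D_i$ has the same odd vertices as $D_i$, and so lies in $\mathcal W$. Therefore
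$$
f(F\triangle D)-f(F)=\sum_{i=1}^k\nabla_{e_i}f(F\triangle D_i).
$$
Apply Cauchy–Schwarz, and substitute $A=F\triangle D_i$ in the $i$th term. By (3.1) the weight is unchanged, so
$$
\begin{aligned}
\sum_{F\in\mathcal C_0}\lambda_D(F)\,[f(F\triangle D)-f(F)]^2
&\le k\sum_{i=1}^k\ \sum_{A\in\mathcal C_{\partial D_i}}\lambda_D(A)\,[\nabla_{e_i}f(A)]^2\\
&\le m\sum_{e\in E}\sum_{A\subseteq E}\lambda_D(A\cup e)\,[\nabla_ef(A)]^2 .
\end{aligned}\tag{3.2}
$$
In the second line we used $\lambda_D(A)=\lambda_D(A\cup e_i)$, again by (3.1), and added nonnegative terms.

The variance of $f$ is at most its mean square distance from any constant. Take this constant to be $f(F)$, multiply by $Z\lambda(F)$, and sum over $F\in\mathcal C_0$. Writing the other state as $F\triangle D$, and noting that $\psi(F\triangle D)=\psi(D)$, we obtain
$$
\begin{aligned}
Z_0Z\operatorname{var}_\pi(f)
&\le\sum_{D\in\mathcal W}\psi(D)\sum_{F\in\mathcal C_0}\lambda_D(F)\,[f(F\triangle D)-f(F)]^2\\
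&\le m\sum_{e\in E}\sum_{A\subseteq E}\lambda(A\cup e)\,[\nabla_ef(A)]^2\sum_{u,v\in V}\ \sum_{D\in\mathcal C_{uv}}\lambda\big((A\cup e)\triangle D\big)\\
&\le mn^2Z_0\,Q(f),
\end{aligned}
$$
by (3.2) and then Lemma 2.1. ∎

## 4 The optimal order at bounded degree

The factor $m$ in Lemma 3.2 comes from applying Cauchy–Schwarz to all of $D$ at once. To remove it, we treat the cycles of $D$ separately, as is also done in [5], and recombine them using Enflo's inequality for the diagonals of a cube [4].

*Proof of Theorem 1.3.* Subtracting a constant from $f$, we may assume that $\sum_{F\in\mathcal C_0}\lambda(F)f(F)=0$. For $B\in\mathcal W$ and $F\in\mathcal C_0$, write $f_B(F)=f(F\triangle B)$. For $g:\mathcal C_0\to\mathbb R$, write $\|g\|_D^2=\sum_{F\in\mathcal C_0}\lambda_D(F)g(F)^2$. Put
$$
q_D(W,e)=\sum_{A\in\mathcal C_W}\lambda_D(A)[\nabla_ef(A)]^2,\qquad q(W,e)=\sum_{A\in\mathcal C_W}\lambda(A\cup e)[\nabla_ef(A)]^2 ,
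$$
so that $Q:=Q(f)=\sum_{W,e}q(W,e)$. By (3.1) and Lemma 2.1, for all $u,v\in V$,
$$
\sum_{D\in\mathcal C_{uv}:\,e\in D}q_D(W,e)\le Z_0\,q(W,e).\tag{4.1}
$$
Suppose that $B\subseteq D$ is a path or cycle $v_0v_1\cdots v_\ell$. The argument for the first line of (3.2), applied to the initial segments of $B$, gives
$$
\|f_B-f\|_D^2\le\ell\sum_{i=1}^\ell q_D\big(\{v_0\}\triangle\{v_i\},\,v_{i-1}v_i\big).\tag{4.2}
$$

*Even states.* If $B$ is a cycle, fix its orientation and average (4.2) over the $\ell$ choices of $v_0$. For a given edge, different choices produce different sets $\{v_0\}\triangle\{v_i\}$. Hence
$$
\|f_B-f\|_D^2\le\sum_{e\in B}\sum_{W\subseteq V}q_D(W,e).
$$
Now let $D\in\mathcal C_0$, and partition it into cycles $B_1,\dots,B_r$. By (3.1), translations by the $B_j$ are commuting involutions that preserve $\|\cdot\|_D$. They therefore have a common orthonormal eigenbasis, with eigenvalues $s_j=\pm1$. Since $(1-\prod_js_j)^2\le\sum_j(1-s_j)^2$, we get
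$$
\|f_D-f\|_D^2\le\sum_{j=1}^r\|f_{B_j}-f\|_D^2\le\sum_{e\in D}\sum_{W\subseteq V}q_D(W,e).
$$
Sum over $D\in\mathcal C_0$. As $f$ is centred, the left side becomes $2Z_0\sum_{F\in\mathcal C_0}\lambda(F)f(F)^2$. By (4.1), the right side is at most $Z_0Q$. Thus
$$
\sum_{F\in\mathcal C_0}\lambda(F)f(F)^2\le Q/2.\tag{4.3}
$$

*States with two odd vertices.* Let $u\ne v$ and $D\in\mathcal C_{uv}$. Each component of $(V,D)$ has an even number of odd vertices, so $D$ contains a path $B$ from $u$ to $v$. Translating by $D\setminus B\in\mathcal C_0$ shows that $\|f_D\|_D=\|f_B\|_D$. So, by (4.2),
$$
\|f_D\|_D^2\le2\|f\|_D^2+2n\sum_{e\in D}\sum_{y\in e}q_D(\{u\}\triangle\{y\},e).
$$
Sum over $D\in\mathcal C_{uv}$ and divide by $Z_0$. Using Lemma 2.1 and (4.3) for the first term on the right, and (4.1) for the second, we find
$$
\sum_{A\in\mathcal C_{uv}}\lambda(A)f(A)^2\le Q+2n\sum_{e\in E}\sum_{y\in e}q(\{u\}\triangle\{y\},e).
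$$
By (4.3), this also holds when $u=v$. For fixed $y$ the sets $\{u\}\triangle\{y\}$ are distinct, so summing over $(u,v)\in V^2$ yields
$$
Z\operatorname{var}_\pi(f)\le n^2Q+4n^2Q .
$$
Lemma 2.3 and Theorem 3.1 now give $t_{\rm rel}\le20\Delta n^2$.

*Lower bound.* Let $G$ be the path on $\{1,\dots,n\}$, and take $f(A)=|A|$. Laziness gives $\mathcal E(f)\le1/4$. Each $\mathcal C_{uv}$ consists of a single state, with $|u-v|$ edges. So, as $x\to1$, the law of $f$ under $\pi$ converges to that of $|X-Y|$, where $X$ and $Y$ are independent and uniform on $\{1,\dots,n\}$. The variance of $|X-Y|$ is
$$
\frac{n^2-1}6-\Big(\frac{n^2-1}{3n}\Big)^2=\frac{(n^2-1)(n^2+2)}{18n^2}\ge\frac{n^2}{18},
$$
and the claim follows from $t_{\rm rel}\ge\operatorname{var}_\pi(f)/\mathcal E(f)$. ∎
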